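\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, hyperref, a4wide}

\title[Compatibility fans of accordion complexes]{Compatibility fans of accordion complexes \\ and their polytopality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Do}{\mathrm{D}_\circ}
\newcommand{\I}{\mathrm{I}_\bullet}
\newcommand{\Ibar}{\overline{\mathrm{I}}_\bullet}
\newcommand{\T}{\mathrm{T}_\bullet}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ce}{\mathrm{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\Fan}{\mathcal{F}}
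\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ssm}{\smallsetminus}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\textsl{\color{darkblue}#1}}

\begin{document}

\begin{abstract}
Fix a reference dissection~$\Do$ of a polygon and an initial facet~$\I$ of its accordion complex. The compatibility vector of a diagonal records its crossings with~$\I$. We determine all pairs~$(\Do,\I)$ for which these vectors realize the accordion complex as a complete simplicial fan. This proves a strong form of a conjecture of T.~Manneville and V.~Pilaud. We also settle their polytopality problem: the $\bd$-vector fan, obtained when~$\I$ is a rotated copy of~$\Do$, is polytopal if and only if all interior cells of~$\Do$ are triangles. Finally, we construct for every~$\Do$ an initial facet whose compatibility fan is polytopal, and we exhibit a non-polytopal compatibility fan for a dissection with no interior cell.

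\medskip
\noindent
\textsc{keywords.} Associahedra $\cdot$ Accordion complexes $\cdot$ $\bd$-vectors $\cdot$ Non-polytopal fans.
\end{abstract}

\maketitle

The non-crossing sets of diagonals of a convex polygon are the faces of a simplicial sphere, dual to the \defn{associahedron}. One way to realize this sphere is to fix an initial triangulation and to send each diagonal to the vector of its crossings with this triangulation. For the snake triangulation, this yields the cluster fan of S.~Fomin and A.~Zelevinsky~\cite{FZ}, which is polytopal by their work with F.~Chapoton~\cite{CFZ}. A construction of F.~Santos, published with C.~Ceballos and G.~Ziegler~\cite{CSZ}, shows that every initial triangulation gives a polytopal fan. Analogous \defn{compatibility fans} exist for all graphical nested complexes~\cite{MP17}.

The \defn{accordion complex}~$\AC(\Do)$ retains only those diagonals which cross a connected part of a reference dissection~$\Do$. It goes back to Y.~Baryshnikov~\cite{Baryshnikov} and F.~Chapoton~\cite{Chapoton} for quadrangulations, and to A.~Garver and T.~McConville~\cite{GM} in general. T.~Manneville and V.~Pilaud~\cite{MP} realized it with $\bg$-vectors and with $\bd$-vectors. Their $\bg$-vector fan is always polytopal. It has since been extended to gentle algebras~\cite{PPP}, and all its polytopal realizations have been described~\cite{PPPP}.

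Much less is known about their $\bd$-vectors, which record crossings with a rotated copy~$\D_\bullet^-$ of~$\Do$. These vectors support a complete simplicial fan exactly when~$\Do$ has no even interior cell~\cite[Sect.~3.2]{MP}. C.~Fu and S.~Geng~\cite{FG} later proved the corresponding injectivity statement for tilings of surfaces, that is, for dimension vectors of $\tau$-rigid modules over gentle algebras. In their work too, crossings are taken with the reference dissection. Two problems are left open at the end of~\cite[Sect.~3.2]{MP}. The first is whether the $\bd$-vector fan is polytopal, which was known for triangulations. The second is a conjecture based on experiments: one should still get a complete simplicial fan after replacing~$\D_\bullet^-$ by any facet~$\I$ of~$\AC(\Do)$, provided that both~$\Do$ and~$\I$ are free of even interior cells. This paper solves both problems.

Our first result treats all pairs~$(\Do,\I)$. Each cell~$\K$ of~$\Do$ has a partner cell in~$\I$, and we call~$\K$ \defn{anchored} if its partner shares a vertex with each of the two rotated copies of~$\K$. We prove that the compatibility vectors realize~$\AC(\Do)$ as a complete simplicial fan if and only if all even cells are anchored (Theorem~\ref{thm:fan}). A cell with a boundary edge is always anchored, so the conjecture holds with no assumption on~$\I$. It was observed in~\cite{MP} that the linear dependences across flips are no longer local for a general~$\I$. We avoid computing them by means of a maximum principle.

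Our second result is that the $\bd$-vector fan of~$\Do$ is polytopal if and only if every interior cell of~$\Do$ is a triangle (Theorem~\ref{thm:dfan}). An interior pentagon thus allows a fan but forbids a polytope. Our third result is that all these restrictions disappear for a suitable initial facet: for every~$\Do$, we give an explicit~$\I$ whose compatibility vectors are the facet normals of a simple polytope dual to~$\AC(\Do)$ (Theorem~\ref{thm:every}).

These statements suggest that a compatibility fan should be polytopal exactly when all non-triangular cells are anchored. We prove that this condition is necessary (Proposition~\ref{prop:pinwheel}) but not sufficient, even if~$\Do$ has no interior cell (Theorem~\ref{thm:counter}). We do not obtain a description of all polytopal pairs~$(\Do,\I)$.

Section~\ref{sec:cells} defines partner cells and establishes the local relations between crossing numbers on which all proofs rely. Section~\ref{sec:fan} characterizes the pairs that give a fan. Section~\ref{sec:polytopes} contains the necessary condition for polytopality and the two polytopal constructions. Section~\ref{sec:counter} presents the counterexample.


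\section{The accordion complex and its cells}
\label{sec:cells}

\subsection{Accordion diagonals and compatibility vectors}

We use the setting of~\cite{MP}. Place $2n$ points on a circle, labeled clockwise modulo~$2n$. The odd points are \defn{hollow} and the even points are \defn{solid}. We write~$(a,b)$ and~$[a,b]$ for the open and closed arcs running clockwise from~$a$ to~$b$. A \defn{dissection} of the hollow or of the solid polygon is a set of non-crossing internal diagonals, and it cuts this polygon into \defn{cells}. A cell is \defn{interior} if none of its sides is a boundary edge, and \defn{even} if it has an even number of sides.

Fix a hollow dissection~$\Do$. Let~$\K$ be a cell of~$\Do$ with vertices~$u_1, \dots, u_k$ in clockwise order, indexed modulo~$k$. Its \defn{sectors} are the sets~$S_i$ of solid vertices in~$(u_{i-1},u_i)$. We will often use that the vertices of any other cell of~$\Do$ lie in a single arc~$[u_{i-1},u_i]$.

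A solid diagonal is an \defn{accordion diagonal} if, for each cell of~$\Do$, its endpoints lie in the same sector or in two consecutive sectors. Triangular cells impose no condition, and all boundary edges qualify. Let~$\cA$ be the set of internal accordion diagonals. The \defn{accordion complex}~$\AC(\Do)$ consists of the non-crossing subsets of~$\cA$. By~\cite{GM} and~\cite[Sect.~1]{MP}, all its facets have~$|\Do|$ elements, each face of codimension one lies in exactly two facets, and the rotated dissections
\[
\D_\bullet^\pm := \{(a\pm1)(b\pm1) \mid ab \in \Do\}
\]
are facets.

Fix now an \defn{initial} facet~$\I$, and let~$\Ibar$ be its union with the solid boundary edges. The \defn{compatibility vector}~$\bd(\delta) \in \R^{\I}$ of~$\delta \in \cA$ has $\gamma$-coordinate~$-1$ if~$\gamma = \delta$, $1$ if~$\gamma$ crosses~$\delta$, and~$0$ otherwise. Let~$\Fan(\Do,\I)$ be the family of cones spanned by the compatibility vectors of the faces of~$\AC(\Do)$. When we say that it is a complete simplicial fan, we always mean that it realizes~$\AC(\Do)$, and we call it the \defn{compatibility fan}. The \defn{$\bd$-vector fan} of~\cite{MP} is~$\Fan(\Do,\D_\bullet^-)$. We rely on the case of triangulations.

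\begin{theorem}[{\cite[Sect.~5]{CSZ}}]
\label{thm:CSZ}
For any solid triangulation~$\T$, the compatibility vectors~$\bd_{\T}(\delta)$ of all internal solid diagonals with respect to~$\T$ realize the complex of all solid dissections as a complete simplicial fan. This fan is the normal fan of a polytope.
\end{theorem}

\subsection{Partner cells}

Let~$\K$ be a cell of~$\Do$. Exactly one of the two open arcs bounded by an accordion diagonal contains at most one vertex of~$\K$. We call it the \defn{short arc} of this diagonal with respect to~$\K$. Two short arcs cannot cover the vertices of~$\K$, so the short arcs of two non-crossing accordion diagonals are nested or disjoint.

A solid vertex is \defn{visible} from~$\K$ if some accordion diagonal joins it to a vertex in another sector of~$\K$. For instance, the vertices~$u_i \pm 1$ are visible.

\begin{lemma}
\label{lem:glue}
If~$s$ and~$s'$ are visible from~$\K$ and lie in consecutive sectors of~$\K$, then~$ss'$ is an accordion diagonal.
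\end{lemma}

\begin{proof}
Let~$\K'$ be another cell, with vertices in~$[u_{j-1},u_j]$. All solid vertices outside~$S_j$ belong to one sector of~$\K'$, so there is nothing to check unless, say, $s \in S_j$. Choose an accordion diagonal~$st$ with~$t \notin S_j$. Since~$t$ and~$s'$ lie in the same sector of~$\K'$, the condition at~$\K'$ for~$ss'$ follows from that for~$st$.
\end{proof}

The next lemma is a variant of the description of facets by closed angles in~\cite{GM} and~\cite[Sect.~1.3]{MP}.

\begin{lemma}
\label{lem:partner}
For each cell~$\K$ of~$\Do$, a unique cell~$\Ce$ of~$\I$ has exactly one vertex in each sector of~$\K$. The map~$\K \mapsto \Ce$ is a bijection between the cells of~$\Do$ and those of~$\I$.
\end{lemma}

\begin{proof}
Among the short arcs of~$\Ibar$, those containing~$u_i$ form a non-empty chain. Let~$(s_i,t_i)$ be the largest, so that~$s_i \in S_i$ and~$t_i \in S_{i+1}$. No short arc of~$\Ibar$ contains~$t_i$, since it would strictly contain~$(s_i,t_i)$. Hence no diagonal of~$\Ibar$ crosses~$t_{i-1}t_i$. This is an accordion diagonal by Lemma~\ref{lem:glue}, so it belongs to~$\Ibar$ by maximality of~$\I$. The internal diagonals of the polygon~$t_1 \cdots t_k$ join non-consecutive sectors, so this polygon is a cell~$\Ce$ of~$\I$.

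If~$\K' \ne \K$, then~$k-1 \ge 2$ sectors of~$\K$ lie in one sector of~$\K'$. Thus no cell of~$\I$ has the stated property for both~$\K$ and~$\K'$. As~$\Do$ and~$\I$ have equally many cells, uniqueness and bijectivity follow.
\end{proof}

We call~$\Ce$ the \defn{partner} of~$\K$. We denote by~$\ell_i$ its vertex in~$S_i$, which is visible from~$\K$, and by~$\gamma_i := \ell_i\ell_{i+1}$ its sides. The points of~$(\ell_i,\ell_{i+1})$ are said to be \defn{behind}~$\gamma_i$. We decompose
\[
S_i = S_i^- \sqcup \{\ell_i\} \sqcup S_i^+
\qquad\text{with}\qquad
S_i^- \subset (u_{i-1},\ell_i)
\quad\text{and}\quad
S_i^+ \subset (\ell_i,u_i).
\]
The cell~$\K$ is \defn{anchored} if~$S_i^+ = \varnothing$ for some~$i$ and~$S_j^- = \varnothing$ for some~$j$. Equivalently, $\ell_i = u_i-1$ for some~$i$ and~$\ell_j = u_{j-1}+1$ for some~$j$.

\begin{example}
\label{exm:anchored}
A cell with a boundary edge has a sector reduced to one vertex, so it is anchored for every~$\I$. For~$\I = \D_\bullet^-$ we have~$\ell_i = u_i-1$ for all~$i$, so a cell is anchored if and only if it is not interior.
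\end{example}

Keeping~$\K$ fixed, let~$\bv(s) \in \R^{\I}$ be the characteristic vector of the diagonals~$ab \in \I$ such that~$s \in (a,b) \subseteq (\ell_i,\ell_{i+1})$ for some~$i$. In particular~$\bv(\ell_i) = 0$. Each diagonal of~$\I$ has both endpoints in some arc~$[\ell_i,\ell_{i+1}]$. Therefore
\begin{equation}
\label{eq:halves}
\bd(st) = \bv(s) + \bv(t) \qquad \text{if no arc~$[\ell_i,\ell_{i+1}]$ contains both~$s$ and~$t$.}
\end{equation}

\subsection{Laminations and local relations}

A \defn{lamination} is a vector~$X \in \R_{\ge0}^{\cA}$ with non-crossing support. We view it as a weighted sum of diagonals and extend~$\bd$ linearly to~$\R^{\cA}$. Every quantity defined below is the total weight of a fixed set of diagonals, and is thus a linear form on~$\R^{\cA}$. The relations between these forms are asserted on laminations.

For a solid diagonal~$\gamma$, let~$x_\gamma$ be the weight of the diagonals crossing~$\gamma$. It vanishes for boundary edges, and for~$\gamma \in \I$ we have
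\begin{equation}
\label{eq:signs}
x_\gamma = \max(0,\bd_\gamma).
\end{equation}
Given a cell~$\K$ and its partner, we write~$x_i := x_{\gamma_i}$ and consider
\begin{itemize}
\item the weight~$r_i$ of the diagonals whose short arc contains~$\ell_i$,
\item the weight~$P_i$ of the diagonals that cross~$\gamma_i$ and have an endpoint in~$S_i^+$,
\item the weight~$Q_i = x_i-P_i$ of the diagonals that cross~$\gamma_i$ and have an endpoint in~$S_{i+1}^-$,
\item the weight~$A_i$ of the diagonals that cross both~$\gamma_{i-1}$ and~$\gamma_i$.
\end{itemize}
Reflecting the circle exchanges the roles of~$S^+$ and~$S^-$, and those of~$P$ and~$Q$.

\begin{lemma}
\label{lem:local}
We have~$x_i \le r_i+r_{i+1}$, and~$x_{\ell_i\ell_j} = r_i+r_j$ if~$i$ and~$j$ are distinct and not consecutive. Moreover, if~$r_i > 0$, then at least one of the following holds:
\begin{align*}
(\mathrm{F}_i) &\qquad r_i \le P_i \quad\text{and}\quad r_i+r_{i+1} = x_i, \\
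(\mathrm{B}_i) &\qquad r_i \le Q_{i-1} \quad\text{and}\quad r_{i-1}+r_i = x_{i-1}.
\end{align*}
Consequently,
\begin{equation}
\label{eq:r}
r_i = \max\big(0, \; \min(P_i, x_i-r_{i+1}), \; \min(Q_{i-1}, x_{i-1}-r_{i-1})\big).
\end{equation}
\end{lemma}

\begin{proof}
A diagonal crosses~$\ell_i\ell_j$ if and only if one of~$\ell_i, \ell_j$ is in its short arc and the other is outside the closure of this arc. This closure meets only one sector or two consecutive sectors, which gives the first sentence.

Assume~$r_i > 0$ and let~$J$ be the largest short arc in the support that contains~$\ell_i$. It misses~$u_i$ or~$u_{i-1}$, and by reflection we can assume~$u_i \notin J$. Then each diagonal of the support counted by~$r_i$ has one endpoint in~$S_i^+$ and the other in~$S_{i-1} \cup S_i^-$. It thus crosses~$\gamma_i$, and~$r_i \le P_i$. Next, let~$J'$ be a short arc in the support that contains~$\ell_{i+1}$. If its closure contained~$\ell_i$, then~$J'$ would contain~$(\ell_i,\ell_{i+1})$. It would then meet~$J$ and contain~$u_i$, hence strictly contain~$J$, which is impossible. So the diagonals counted by~$r_{i+1}$ cross~$\gamma_i$ and are not counted by~$r_i$. This proves~$(\mathrm{F}_i)$.

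Finally, the three terms in the maximum~\eqref{eq:r} are at most~$r_i$ by the first sentence, and one of them equals~$r_i$ by the second.
\end{proof}

\begin{corollary}
\label{coro:triangulate}
Let~$\T$ be a triangulation containing~$\I$. On~$\R^{\cA}$, each coordinate of~$\bd_{\T}$ is either a coordinate of~$\bd$ or a sum~$r_i+r_j$ for some non-triangular cell.
\end{corollary}

\begin{proof}
A diagonal of~$\T \ssm \I$ joins two non-consecutive vertices~$\ell_i, \ell_j$ of a cell of~$\I$. It is not in~$\cA$, so its coordinate is~$x_{\ell_i\ell_j} = r_i+r_j$.
\end{proof}

The weights~$A_i$ are given by the classical count of normal arcs in a triangle, which we recall.

\begin{lemma}
\label{lem:triangle}
For a vertex~$a$ of a solid triangle~$abc$, let~$A_a$ be the weight of the diagonals crossing~$ab$ and~$ac$, and let~$E_a$ be the weight of the diagonals that end at~$a$ and cross~$bc$. Set~$t := (x_{ab}+x_{ac}-x_{bc})/2$. Then
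\[
E_a = \max(0,-2t)
\qquad\text{and}\qquad
A_a = t + \frac{E_a-E_b-E_c}{2} = \max\big(0, \min(t, x_{ab}, x_{ac})\big).
\]
\end{lemma}

\begin{proof}
We have~$x_{bc} = A_b+A_c+E_a$ and similarly for the other two sides, which gives the first expression of~$A_a$. As the support is non-crossing, $E_a > 0$ forces~$A_a = E_b = E_c = 0$, and similarly for~$b$ and~$c$. If~$E_a > 0$, we get~$A_a = 0$ and~$E_a = -2t$. If~$E_b > 0$, we get~$A_a = x_{ab} \le \min(t,x_{ac})$, and the case~$E_c > 0$ is symmetric. Otherwise~$A_a = t$, and~$0 \le A_a \le \min(x_{ab},x_{ac})$.
\end{proof}

It remains to relate different cells. A \defn{split} is a pair~$(\gamma,u)$, where~$\gamma \in \Ibar$ and~$u$ is a vertex of some cell of~$\Do$, such that the open arc bounded by~$\gamma$ and containing~$u$ contains no vertex of the partner of that cell. This arc is the \defn{shadow} of the split. For an endpoint~$\ell$ of~$\gamma$, let~$P(\gamma,\ell,u)$ be the weight of the diagonals that cross~$\gamma$ and end in the shadow between~$\ell$ and~$u$. The values at the two endpoints sum to~$x_\gamma$, and they vanish if~$\gamma$ is a boundary edge. For example, $(\gamma_i,u_i)$ is a split with values~$P_i$ and~$Q_i$.

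\begin{lemma}
\label{lem:split}
Let~$(\gamma,u)$ be a split with~$\gamma \in \I$. Let~$\Ce$ be the cell of~$\I$ incident to~$\gamma$ on the side of~$u$, let~$\K$ be the cell with partner~$\Ce$, and let~$\gamma'$ be the side of~$\Ce$ behind which~$u$ lies. Then~$(\gamma',u)$ is a split with a smaller shadow. Moreover, in the notation attached to~$\K$ and~$\Ce$, there is an index~$j$ such that~$\{\gamma,\gamma'\} = \{\gamma_{j-1},\gamma_j\}$, $u \in [u_{j-1},u_j]$, and
\[
P(\gamma,\ell_j,u) = \min\big(A_j, P(\gamma',\ell_j,u)\big).
\]
\end{lemma}

\begin{proof}
The first claim is clear. Let~$\K_0$ be a cell with vertex~$u$ whose partner has no vertex in the shadow of~$(\gamma,u)$. Since~$\Ce$ has a vertex in this shadow, $\K_0 \ne \K$. So the vertices of~$\K_0$ lie in some arc~$[u_{j-1},u_j]$, and each of them is behind~$\gamma_{j-1}$ or~$\gamma_j$. The vertices of~$\K_0$ alternate with those of its partner, so~$u$ is the only one in the shadow. Seen from~$\Ce$, the vertex~$u$ is therefore behind~$\gamma'$ and the other vertices of~$\K_0$ are behind~$\gamma$. Thus~$\{\gamma,\gamma'\} = \{\gamma_{j-1},\gamma_j\}$.

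Order the diagonals of the support that cross~$\gamma'$ along~$\gamma'$, starting from~$\ell_j$. Those which also cross~$\gamma$ form an initial segment, of weight~$A_j$. Those which end between~$\ell_j$ and~$u$ form another initial segment, of weight~$P(\gamma',\ell_j,u)$. The weight of the intersection of these two segments is~$P(\gamma,\ell_j,u)$.
\end{proof}


\section{The compatibility fan}
\label{sec:fan}

\begin{theorem}
\label{thm:fan}
For any dissection~$\Do$ and any facet~$\I$ of~$\AC(\Do)$, the family~$\Fan(\Do,\I)$ is a complete simplicial fan if and only if every even cell of~$\Do$ is anchored.
\end{theorem}

The main step is the following injectivity statement. For~$\I = \D_\bullet^-$, it follows from~\cite[Sect.~3.2]{MP}; see also~\cite[Thm.~1.1]{FG}.

\begin{proposition}
\label{prop:injective}
If every even cell of~$\Do$ is anchored, then~$\bd$ is injective on laminations.
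\end{proposition}

\begin{proof}
Let~$X, X'$ be laminations with~$\bd(X) = \bd(X')$, and write~$\partial f := f(X)-f(X')$ for a linear form~$f$. By~\eqref{eq:signs}, $\partial x_\gamma = 0$ for all~$\gamma \in \Ibar$. Let~$\Delta$ be the largest value of~$|\partial r_i|$ over all non-triangular cells and all~$i$, with~$\Delta = 0$ if there is no such cell. If~$\Delta = 0$, then~$X = X'$ by Corollary~\ref{coro:triangulate} and Theorem~\ref{thm:CSZ}. We assume~$\Delta > 0$ and derive a contradiction.

\medskip\noindent
\emph{Step 1: bounds.}
Apply the last formula of Lemma~\ref{lem:triangle} to the triangle~$\ell_{j-1}\ell_j\ell_{j+1}$ of a cell of~$\I$. If this cell is a triangle, then~$\partial A_j = 0$. Otherwise, $A_j$ is the point of the interval~$[0,\min(x_{j-1},x_j)]$ nearest to~$(x_{j-1}+x_j-r_{j-1}-r_{j+1})/2$, and this interval is the same for~$X$ and~$X'$. Hence~$|\partial A_j| \le \Delta$. In case of equality, the cell is not a triangle and
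\begin{equation}
\label{eq:equality}
\partial r_{j-1} = \partial r_{j+1} = -\partial A_j,
\qquad
A_j = \frac{x_{j-1}+x_j-r_{j-1}-r_{j+1}}{2} \text{ on both~$X$ and~$X'$.}
\end{equation}
By Lemma~\ref{lem:split} and induction on the shadow, $|\partial P(\gamma,\ell,u)| \le \Delta$ for every split. We call a split \defn{extremal} if equality holds. This does not depend on the endpoint~$\ell$.

\medskip\noindent
\emph{Step 2: propagation around a cell.}
In a non-triangular cell, consider an index~$i$ with~$|\partial r_i| = \Delta$. Write~$\{Y,Z\} = \{X,X'\}$ with~$r_i(Y) = r_i(Z)+\Delta > 0$. We call~$i$ \defn{forward} if~$Y$ satisfies~$(\mathrm{F}_i)$, and \defn{backward} if~$Y$ satisfies~$(\mathrm{B}_i)$. By Lemma~\ref{lem:local}, it is at least one of the two. We claim that
\begin{enumerate}[(i)]
\item if~$i$ is forward, then~$S_i^+ \ne \varnothing$, $\partial r_{i+1} = -\partial r_i$, and~$r_i+r_{i+1} = x_i$ on both~$X$ and~$X'$;
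\item if~$i$ is forward and~$(\gamma_i,u_i)$ is not extremal, then~$i+1$ is forward.
\end{enumerate}
For~(i), we have~$P_i(Y) \ge r_i(Y) > 0$ and
\[
r_{i+1}(Z) \ge x_i-r_i(Z) = x_i-r_i(Y)+\Delta = r_{i+1}(Y)+\Delta,
\]
where equality must hold by definition of~$\Delta$. For~(ii), if~$i+1$ were backward, we would have~$r_{i+1}(Z) \le Q_i(Z)$. By~(i), this reads~$P_i(Z) \le r_i(Z)$. Since~$r_i(Z) = r_i(Y)-\Delta \le P_i(Y)-\Delta$, the split~$(\gamma_i,u_i)$ would be extremal. The reflected claims hold for backward indices.

If all indices of a cell were forward, then~(i) would show that the cell is even and that no~$S_i^+$ is empty. This is excluded, and likewise they cannot all be backward. Starting from an index where~$\Delta$ is attained and iterating~(ii) or its reflection, we therefore find an extremal split.

\medskip\noindent
\emph{Step 3: a minimal extremal split.}
Choose an extremal split~$(\gamma,u)$ with inclusion-minimal shadow, and use the notation of Lemma~\ref{lem:split}. Up to reflection, $\gamma = \gamma_{j-1}$ and~$\gamma' = \gamma_j$. By minimality, neither~$(\gamma_j,u)$ nor any~$(\gamma_i,u_i)$ with~$i \ne j-1$ is extremal.

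Set~$P := P(\gamma_{j-1},\ell_j,u)$ and~$P' := P(\gamma_j,\ell_j,u)$. Then~$P = \min(A_j,P')$, and~$P' \le P_j$ because~$u \in [u_{j-1},u_j]$. Exchanging~$X$ and~$X'$ if needed, assume that~$P(X') = P(X)+\Delta$. We cannot have~$P(X) = P'(X)$, as this would give~$P'(X') \ge P'(X)+\Delta$. Thus~$P(X) = A_j(X)$, and~$A_j(X') \ge P(X') = A_j(X)+\Delta$. By Step~1 this is an equality, so that
\begin{equation}
\label{eq:key}
0 < A_j(X)+\Delta = A_j(X') \le P_j(X').
\end{equation}
In particular~$S_j^+ \ne \varnothing$, the cell is not a triangle, and~\eqref{eq:equality} holds with~$\partial r_{j-1} = \partial r_{j+1} = \Delta$. There are two cases.
\begin{itemize}
\item Suppose that~$j+1$ is forward. By~(ii), so are~$j+2, \dots, j+k-1$. By~(i), no~$S_i^+$ is empty, and~$\partial r_{j-1} = (-1)^{k-2}\,\partial r_{j+1}$, so that~$k$ is even. We have found an even cell which is not anchored.
\item Suppose that~$j+1$ is backward. As~$(\gamma_j,u_j)$ is not extremal, $j$ is backward too. Hence~$r_j+r_{j+1} = x_j$ and~$r_{j-1}+r_j = x_{j-1}$ on both laminations, and~\eqref{eq:equality} becomes~$A_j = r_j$. Since~$X$ satisfies~$(\mathrm{B}_{j+1})$, we have~$r_{j+1}(X) \le Q_j(X)$, that is, $P_j(X) \le r_j(X) = A_j(X)$. With~\eqref{eq:key}, this shows that~$(\gamma_j,u_j)$ is extremal.
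\end{itemize}
Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
Assume that all even cells are anchored. By Proposition~\ref{prop:injective}, the vectors of each face are linearly independent, and the cones of two faces meet along the cone of their intersection. So~$\Fan(\Do,\I)$ is a simplicial fan realizing~$\AC(\Do)$. Its maximal cones are full-dimensional and each cone of codimension one lies in two of them, so it is complete.

Conversely, let~$\K$ be an even cell which is not anchored. Up to reflection, no~$S_i^+$ is empty, so~$p_i := u_i-1$ belongs to~$S_i^+$ for all~$i$. The diagonals~$p_{i-1}p_i$ all lie in the facet~$\D_\bullet^-$, and~\eqref{eq:halves} gives the linear dependence
\[
\sum_{i=1}^k (-1)^i \, \bd(p_{i-1}p_i) = \sum_{i=1}^k (-1)^i \big(\bv(p_{i-1})+\bv(p_i)\big) = 0. \qedhere
\]
\end{proof}

Together with Example~\ref{exm:anchored}, this proves the conjecture of~\cite{MP} without its hypothesis on~$\I$.

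\begin{corollary}
\label{coro:conjecture}
The family~$\Fan(\Do,\I)$ is a complete simplicial fan for all facets~$\I$ if and only if~$\Do$ has no even interior cell.
\end{corollary}

\begin{example}
Let~$\Do$ be the square with vertices~$1, 5, 9, 13$ in the hollow octagon, for which the $\bd$-vectors of~\cite{MP} do not give a fan. The partner of the square has one vertex in each of~$\{2,4\}$, $\{6,8\}$, $\{10,12\}$ and~$\{14,16\}$. The square is anchored unless its partner is one of its two rotated copies. Hence every facet other than~$\D_\bullet^-$ and~$\D_\bullet^+$ gives a complete simplicial fan.
\end{example}


\section{Polytopal realizations}
\label{sec:polytopes}

We say that~$\Fan(\Do,\I)$ is \defn{polytopal} if it is a complete simplicial fan and is the normal fan of a polytope. In a complete simplicial fan~$\Fan(\Do,\I)$, two adjacent facets exchanging~$\delta$ and~$\delta'$ determine a \defn{wall relation}. This is the vector~$\rho \in \R^{\cA}$, unique up to positive scaling, which is supported on their union, is positive on~$\delta$ and~$\delta'$, and satisfies~$\bd(\rho) = 0$. We use the standard description of normal fans by strictly convex support functions, see~\cite[Lem.~2.1]{CFZ} and~\cite{DRS}.

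\begin{proposition}
\label{prop:height}
Assume that~$\Fan(\Do,\I)$ is a complete simplicial fan. The following are equivalent for a linear form~$h$ on~$\R^{\cA}$:
\begin{enumerate}[(i)]
\item $\Fan(\Do,\I)$ is the normal fan of~$\{\mathbf{y} \in \R^{\I} \mid \langle \bd(\delta), \mathbf{y} \rangle \le h(\delta) \text{ for all } \delta \in \cA\}$;
\item $h(Y) > h(X)$ for every lamination~$X$ and every~$Y \in \R_{\ge0}^{\cA} \ssm \{X\}$ with~$\bd(Y) = \bd(X)$;
\item $h(\rho) > 0$ for every wall relation~$\rho$.
\end{enumerate}
\end{proposition}

We call such a form a \defn{height function}. The fan is polytopal exactly when it has one.

\subsection{A necessary condition}

Let~$h$ be a height function and~$\K$ a cell with~$k \ge 4$ vertices. To a visible vertex~$p \in S_i^+$ we associate the diagonal~$\hat p := \ell_{i-1}p$, and to a visible vertex~$q \in S_i^-$ the diagonal~$\hat q := q\ell_{i+1}$. By Lemma~\ref{lem:glue} and~\eqref{eq:halves}, these are accordion diagonals with~$\bd(\hat s) = \bv(s)$. For an accordion diagonal~$st$ joining two such vertices, define
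\[
\theta(st) := h(\hat s) + h(\hat t\,) - h(st).
\]

\begin{lemma}
\label{lem:inequalities}
Let~$q_j \in S_j^-$ and~$p_j \in S_j^+$ denote arbitrary visible vertices. Each inequality below holds as soon as its vertices exist and~$q_ip_i$, if it occurs, is an accordion diagonal:
\[
\begin{array}{cl@{\qquad}cl}
(\mathrm{a}) & \theta(p_{i-1}p_i) < \theta(p_ip_{i+1}), & (\mathrm{a}') & \theta(q_iq_{i+1}) < \theta(q_{i-1}q_i), \\[2pt]
(\mathrm{b}) & \theta(q_{i-1}p_i) < \theta(p_ip_{i+1}), & (\mathrm{b}') & \theta(q_ip_{i+1}) < \theta(q_{i-1}q_i), \\[2pt]
(\mathrm{c}) & \theta(p_{i-1}p_i) < \theta(q_ip_i), & (\mathrm{c}') & \theta(q_iq_{i+1}) < \theta(q_ip_i), \\[2pt]
(\mathrm{d}) & \theta(q_ip_i) < \theta(q_{i-1}q_i)+\theta(q_{i-1}p_i), & (\mathrm{d}') & \theta(q_ip_i) < \theta(p_ip_{i+1})+\theta(q_ip_{i+1}), \\[2pt]
(\mathrm{e}) & \theta(p_{i-1}p_i)+\theta(q_iq_{i+1}) < \theta(q_ip_i).
\end{array}
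\]
\end{lemma}

\begin{proof}
The primed inequalities are reflections of the others. For~(a) to~(e), we apply Proposition~\ref{prop:height}\,(ii) to the following pairs:
\[
\begin{array}{c|c|c}
 & Y & X \\ \hline
(\mathrm{a}) & p_{i-1}p_i + \hat p_{i+1} & \hat p_{i-1} + p_ip_{i+1} \\
(\mathrm{b}) & q_{i-1}p_i + \hat p_{i+1} & \hat q_{i-1} + p_ip_{i+1} \\
(\mathrm{c}) & p_{i-1}p_i + \hat q_i & \hat p_{i-1} + q_ip_i \\
(\mathrm{d}) & q_ip_i + 2\,\hat q_{i-1} & q_{i-1}q_i + q_{i-1}p_i \\
(\mathrm{e}) & p_{i-1}p_i + q_iq_{i+1} & \hat p_{i-1} + q_ip_i + \hat q_{i+1}
\end{array}
\]
All these diagonals are in~$\cA$, by Lemma~\ref{lem:glue} or by assumption, and~$\bd(Y) = \bd(X)$ by~\eqref{eq:halves}. The short arcs of~$X$ are nested in case~(d) and disjoint in the other cases, so~$X$ is a lamination. This uses~$k \ge 4$ in cases~(a) and~(e). In each case, $h(Y) > h(X)$ rearranges to the stated inequality.
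\end{proof}

\begin{proposition}
\label{prop:pinwheel}
If~$\Fan(\Do,\I)$ is polytopal, then every non-triangular cell of~$\Do$ is anchored.
\end{proposition}

\begin{proof}
Otherwise, up to reflection, some non-triangular cell satisfies~$p_i := u_i-1 \in S_i^+$ for all~$i$. By~(a), the cyclic sequence~$\theta(p_{i-1}p_i)$ would be strictly increasing.
\end{proof}

\begin{example}
Let~$\Do$ cut the decagon into a central pentagon and five triangles. Its $\bd$-vector fan is a complete simplicial fan in~$\R^5$ with rays~$-\be_i$, $\be_i$ and~$\be_i+\be_{i+1}$, indexed modulo~$5$. For a suitable cyclic labeling, the two summands on the left of
\[
(\be_{i-1}+\be_i) + \be_{i+1} = \be_{i-1} + (\be_i+\be_{i+1})
\]
come from crossing diagonals, while those on the right span a cone. The five resulting inequalities on a height function add up to~$0 > 0$. This is the same cyclic mechanism as in the classical non-regular triangulations of two concentric triangles~\cite{DRS}.
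\end{example}

\subsection{A sufficient condition}

Let~$V$ be the smallest vector space of linear forms on~$\R^{\cA}$ such that
\begin{itemize}
\item $V$ contains the coordinates of~$\bd$, and
\item if a linear form agrees on all laminations with the maximum of finitely many elements of~$V$, then it belongs to~$V$.
\end{itemize}
We call the elements of~$V$ \defn{constructible}. The second rule also applies to minima, since~$V = -V$. The forms~$x_\gamma$ for~$\gamma \in \Ibar$ are constructible by~\eqref{eq:signs}. The proof of the next statement uses the usual refinement of heights by successive perturbations~\cite{DRS}.

\begin{proposition}
\label{prop:constructible}
Assume that~$\Fan(\Do,\I)$ is a complete simplicial fan and that the forms~$r_i$ of all non-triangular cells are constructible. Then~$\Fan(\Do,\I)$ is polytopal.
\end{proposition}

\begin{proof}
Since~$V$ is finite-dimensional, it is spanned by the coordinates of~$\bd$ and a sequence~$f_1, \dots, f_N$ with the following property: each~$f_j$ agrees on laminations with a maximum of linear combinations of~$f_1, \dots, f_{j-1}$ and the coordinates of~$\bd$. Choose a triangulation~$\T \supseteq \I$ and a height function~$\omega$ for the fan of Theorem~\ref{thm:CSZ}, and let~$f_{N+1}$ be the restriction of~$\omega$ to~$\R^{\cA}$. We claim that
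\[
h := \sum_{j=1}^{N+1} \varepsilon^j f_j
\]
is a height function for all sufficiently small~$\varepsilon > 0$. There are finitely many walls. So it suffices to show, for each wall relation~$\rho$, that the sequence~$f_1(\rho), \dots, f_{N+1}(\rho)$ has a non-zero term and that the first such term is positive.

Let~$\rho$ exchange~$\delta$ and~$\delta'$, and let~$W$ give a large weight to each diagonal common to the two facets. Then~$X' := W+\rho_{\delta'}\delta'$ and~$X := W+\rho-\rho_{\delta'}\delta'$ are laminations, and~$\rho = X+X'-2W$.

Suppose that~$j \le N$ and that~$f_1, \dots, f_{j-1}$ vanish on~$\rho$. In the maximum defining~$f_j$, let~$g$ be a term with~$g(W) = f_j(W)$. Since~$g(\rho) = 0$, we get
\[
f_j(X)+f_j(X') \ge g(X)+g(X') = 2g(W) = 2f_j(W),
\]
that is, $f_j(\rho) \ge 0$. Suppose finally that~$f_1, \dots, f_N$ all vanish on~$\rho$. Then~$\bd_{\T}(X+X') = \bd_{\T}(2W)$ by Corollary~\ref{coro:triangulate}. As~$2W$ is a lamination distinct from~$X+X'$, we conclude that~$\omega(\rho) > 0$.
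\end{proof}

\subsection{The $\bd$-vector fan}

We can now answer the polytopality question of~\cite{MP}.

\begin{theorem}
\label{thm:dfan}
The $\bd$-vector fan~$\Fan(\Do,\D_\bullet^-)$ is polytopal if and only if every interior cell of~$\Do$ is a triangle.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:pinwheel} and Example~\ref{exm:anchored}. Assume that it holds. Then~$\Fan(\Do,\D_\bullet^-)$ is a complete simplicial fan by Theorem~\ref{thm:fan}. A non-triangular cell has a boundary edge, so we can index its sectors with~$S_0 = \{\ell_0\}$. An open arc with solid endpoints that contains~$\ell_0$ also contains~$u_{-1}$ and~$u_0$, so~$r_0 = 0$. Moreover, all~$S_i^+$ are empty, so~$P_i = 0$ and~$Q_i = x_i$ for all~$i$. Equation~\eqref{eq:r} becomes
\[
r_i = \max(0, x_{i-1}-r_{i-1}).
\]
Thus~$r_1, \dots, r_{k-1}$ are constructible, and Proposition~\ref{prop:constructible} applies.
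\end{proof}

\begin{remark}
In the proof of Proposition~\ref{prop:constructible}, forms built from the same earlier forms can share a power of~$\varepsilon$. With the indexing above, a height function for Theorem~\ref{thm:dfan} is therefore
\[
h = \sum_{\gamma \in \D_\bullet^-} x_\gamma + \sum_{\K} \sum_{i=1}^{k-1} \varepsilon^i \, r_i + \varepsilon^n \omega,
\]
where~$\K$ ranges over the non-triangular cells and~$\varepsilon > 0$ is small.
\end{remark}

\subsection{A polytopal compatibility fan for every dissection}

The obstructions of Corollary~\ref{coro:conjecture} and Theorem~\ref{thm:dfan} can always be avoided by changing the initial facet.

\begin{theorem}
\label{thm:every}
For every dissection~$\Do$, there is a facet~$\I$ of~$\AC(\Do)$ such that~$\Fan(\Do,\I)$ is a complete simplicial fan and is polytopal.
\end{theorem}

\begin{proof}
Root~$\Do$ at a hollow boundary edge. Each cell~$\K$ then has a \defn{base}, namely its side facing the root, or the root itself if it is a side of~$\K$. Label the vertices of~$\K$ clockwise by~$u_0, \dots, u_{k-1}$ so that its base is~$u_0u_{k-1}$. The \defn{descendants} of~$\K$ are the other cells with vertices in~$[u_0,u_{k-1}]$. Let~$\I$ consist of the internal diagonals among
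\begin{equation}
\label{eq:initial}
(u_0+1)(u_1+1), \qquad (u_0+1)(u_2-1), \qquad (u_{i-1}-1)(u_i-1) \quad\text{for } 3 \le i \le k-1,
\end{equation}
where~$\K$ ranges over all cells. These are accordion diagonals by Lemma~\ref{lem:glue}.

We first check that~$\I$ is a facet and identify its cells. For hollow vertices~$a,b$ and a solid vertex~$\ell \notin (a,b)$, let~$\Pi(a,b;\ell)$ be the convex hull of~$\ell$ and the solid vertices in~$(a,b)$. It is a segment when~$b = a+2$. Given a cell~$\K$ and any vertex~$\ell_0$ in its sector~$S_0$, set
\[
\ell_1 := u_0+1 \qquad\text{and}\qquad \ell_i := u_i-1 \quad\text{for } 2 \le i \le k-1.
\]
The diagonals~\eqref{eq:initial} cut~$\Pi(u_0,u_{k-1};\ell_0)$ into the polygon~$\ell_0\ell_1 \cdots \ell_{k-1}$, the polygon~$\Pi(u_0,u_1;u_1+1)$, and the polygons~$\Pi(u_{i-1},u_i;\ell_{i-1})$ for~$2 \le i \le k-1$. Each of the last~$k-1$ pieces is either a segment or a polygon of the same form for the descendant with base~$u_{i-1}u_i$. For the root cell, $\Pi(u_0,u_{k-1};\ell_0)$ is the whole solid polygon. By recursion, $\I$ is a dissection with one cell for each cell of~$\Do$, and is thus a facet. The partner of~$\K$ is~$\ell_0\ell_1 \cdots \ell_{k-1}$, and the cells behind its side~$\gamma_1$ are partners of descendants of~$\K$.

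Every cell is anchored since~$S_1^- = S_2^+ = \varnothing$, so~$\Fan(\Do,\I)$ is a complete simplicial fan by Theorem~\ref{thm:fan}. We now show that the forms~$r_i$ of a non-triangular cell~$\K$ are constructible, assuming this for its non-triangular descendants.

In any cell of~$\I$ behind~$\gamma_1$, all forms~$x_{ab}$, for vertices~$a,b$ of that cell, are constructible by Lemma~\ref{lem:local}. By Lemma~\ref{lem:triangle}, so are the forms~$E_a$ and then the forms~$A_j$ of that cell. Repeated use of Lemma~\ref{lem:split}, starting from the split~$(\gamma_1,u_1)$, involves only such cells. It shows that the forms~$P_1$ and~$Q_1$ of~$\K$ are constructible.

In~$\K$ we have~$Q_0 = 0$, and~$P_i = 0$ for~$2 \le i \le k-1$. So~\eqref{eq:r} gives~$r_1 \le P_1$ and~$r_2 \le Q_1$. Since~$r_1+r_2 \ge x_1 = P_1+Q_1$, we get~$r_1 = P_1$ and~$r_2 = Q_1$. The remaining instances of~\eqref{eq:r} read
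\[
r_i = \max(0, x_{i-1}-r_{i-1}) \quad\text{for } 3 \le i \le k-1,
\qquad
r_0 = \max(0, \, x_0-r_1, \, x_{k-1}-r_{k-1}).
\]
Hence all~$r_i$ are constructible, and Proposition~\ref{prop:constructible} concludes the proof.
\end{proof}


\section{A non-polytopal fan without interior cell}
\label{sec:counter}

The converse of Proposition~\ref{prop:pinwheel} holds when~$\Do$ is a triangulation and when~$\I = \D_\bullet^-$. It fails in general, because two adjacent cells of~$\I$ can impose conflicting conditions on a height function.

\begin{theorem}
\label{thm:counter}
There are a dissection~$\Do$ of the $33$-gon with no interior cell and a facet~$\I$ of~$\AC(\Do)$ such that the complete simplicial fan~$\Fan(\Do,\I)$ is not polytopal.
\end{theorem}

\begin{proof}
Indices are taken modulo~$7$. Let~$S_4 := (\ell_4)$ and~$S_i := (q_i,\ell_i,p_i)$ for~$i \in \{2,3,5,6,0\}$. Let~$L$ be the concatenation~$S_2S_3S_4S_5S_6S_0$, of length~$16$, and let~$L'$ be a primed copy of~$L$. Label the $33$ solid vertices clockwise by~$L$, then a vertex~$m$, then~$L'$.

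Let~$\K$ be the hollow heptagon with sectors~$S_2, \dots, S_6, S_0$ and~$S_1 := \{m\} \cup L'$. Let~$\K'$ be the hollow heptagon with sectors~$S'_2, \dots, S'_6, S'_0$ and~$S'_1 := L \cup \{m\}$. The rest of the hollow polygon consists of one triangle and ten quadrilaterals. Cutting each quadrilateral into two triangles gives a dissection~$\Do$ in which every cell has a boundary edge. Only~$\K$ and~$\K'$ impose conditions on accordion diagonals.

Set~$\ell_1 := \ell'_0$ and~$\ell'_1 := \ell_0$. The heptagons~$\ell_0 \cdots \ell_6$ and~$\ell'_0 \cdots \ell'_6$ lie on opposite sides of~$\ell_0\ell'_0$, and their sides are accordion diagonals. Let~$\I$ be any facet containing these sides. The two heptagons are then the partners of~$\K$ and~$\K'$, and~$\Fan(\Do,\I)$ is a complete simplicial fan by Corollary~\ref{coro:conjecture}. Suppose that it has a height function~$h$.

We first work with~$\K$. Let~$(q,p)$ and~$(\tilde q,\tilde p)$ each be one of the pairs~$(q'_0,p'_0)$ and~$(m,p'_0)$ of~$S_1^- \times S_1^+$. All vertices used below lie in~$S'_0 \cup S'_1$, so~$\K'$ imposes no condition on the diagonals joining them. These vertices are thus visible from~$\K$, and Lemma~\ref{lem:inequalities} applies. Define
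\begin{align*}
\sigma(q,p) & := h(p_0p) + h(q_0q) - h(q_0p_0) - h(qp) \\
& \phantom{:}= \theta(q_0p_0) + \theta(qp) - \theta(p_0p) - \theta(q_0q).
\end{align*}
Adding~(e) for~$i = 0$ and~$i = 1$ gives the lower bound below, and adding~(d) for~$i = 1$ to~(d$'$) for~$i = 0$ gives the upper bound:
\begin{equation}
\label{eq:sandwich}
\theta(p_6p_0) + \theta(qq_2) < \sigma(q,p) < 2\,\theta(q_0p).
\end{equation}
Using in turn (b), (a), (c), (d), and finally (a$'$) and~(b$'$), we obtain
\[
\theta(q_0p) < \theta(pp_2) < \theta(p_2p_3) < \theta(q_3p_3) < \theta(q_2q_3)+\theta(q_2p_3) < 2\,\theta(\tilde qq_2).
\]
The reflected inequalities give
\[
\theta(q_0p) < \theta(q_6q_0) < \theta(q_5q_6) < \theta(q_5p_5) < \theta(p_5p_6)+\theta(q_5p_6) < 2\,\theta(p_6p_0).
\]
Adding these two chains and applying~\eqref{eq:sandwich} to both pairs, we get~$\sigma(q,p) < 2\,\sigma(\tilde q,\tilde p)$.

The same argument applies to~$\K'$, with the pairs~$(q_0,p_0)$ and~$(q_0,m)$ of~$S'^-_1 \times S'^+_1$ and the function
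\[
\sigma'(q,p) := h(p'_0p) + h(q'_0q) - h(q'_0p'_0) - h(qp).
\]
Now~$\sigma(q'_0,p'_0)$ and~$\sigma'(q_0,p_0)$ are both equal to
\[
\Sigma := h(p_0p'_0) + h(q_0q'_0) - h(q_0p_0) - h(q'_0p'_0).
\]
Hence~$\Sigma < 2\,\sigma(m,p'_0)$ and~$\Sigma < 2\,\sigma'(q_0,m)$, so that~$\Sigma < \sigma(m,p'_0)+\sigma'(q_0,m)$. But the terms~$h(q_0m)$ and~$h(mp'_0)$ cancel in this last sum, which is therefore equal to~$\Sigma$. This is a contradiction.
\end{proof}

\begin{remark}
A description of all pairs~$(\Do,\I)$ with a polytopal compatibility fan remains open. The proof of Theorem~\ref{thm:counter} needs cells with many sides. In particular, we do not know whether the converse of Proposition~\ref{prop:pinwheel} holds for all quadrangulations.
\end{remark}


\end{document}
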